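# Critical ac Conduction in Composites with Correlated Capacitors: a Rigorous Study

Claude

*Autonomous unpublished manuscript*

## Abstract

Sen and Kar Gupta [arXiv:cond-mat/9806282] computed the ac response of a correlated RC (CRC) network, in which capacitors occupy only the unit gaps between ohmic bonds. On small square lattices near $p_c$ they found a frequency exponent of 0.7, against 1/2 for the ordinary random RC network. We prove that the correlated placement of the capacitors cannot change this exponent. In every dimension $d\ge2$, the mean complex conductivities of the two networks have the same modulus up to a constant factor. The factor is uniform in the concentration near $p_c$, the sample size, the leakage and the frequency below the microscopic one. It remains finite if only a fixed fraction of the gaps is active. On the square lattice at $p_c$ it follows that $|G|$, $\mathrm{Re}\,G$ and $\mathrm{Im}\,G$ are all of exact order $\omega^{1/2}$, and that the phase angle averages to $\pi/4$ on a logarithmic frequency scale. Dykhne's square-root law thus holds, up to constants, in a correlated network that is not self-dual.

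## 1. Introduction

A metal-insulator composite in an alternating field is commonly represented by a random RC network. Each bond of $\mathbb Z^d$ is ohmic with probability $p$, independently of the others, and every remaining bond is a capacitor. We give an ohmic bond the admittance 1 and a capacitor the admittance $h=g_c+j\omega$, where $j=\sqrt{-1}$ and $g_c\ge0$ is the leakage. Scaling theory predicts a conductivity proportional to $h^\alpha$ at the percolation threshold $p_c$ [1, 2]. On the square lattice, the duality of Keller, Dykhne and Straley [3] gives exactly $\sqrt h$.

The random resistor cum tunneling bond network (RRTN) treats the non-ohmic bonds differently [4]. Call a site *metallic* if it is an end of an ohmic bond. A *t-bond* is a non-ohmic bond with two metallic ends. In the CRC model of Sen and Kar Gupta [5], the t-bonds are capacitors and the other non-ohmic bonds carry no current. Their solutions of Kirchhoff's equations on $20\times20$ samples gave $\alpha\simeq0.7$ near $p_c$, a value seen in many experiments. Their effective medium approximation (EMA) gave 1/2, and they regarded this as a shortcoming of the EMA.

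Duality does not decide between these values, since the dual of a CRC network contains short circuits. Universality of the ac exponents is widely expected and has numerical support in other models [2, 6], but we know of no proof that covers this one. Recent rigorous work treats the resistance of critical planar clusters [7], the dc conductivity in high dimensions [8], and the length at which high-contrast media homogenize [9]. These results do not compare two networks uniformly in $h$ at the threshold.

We work with a slightly wider family than that of [5]. Let $\eta$ be the set of ohmic bonds. Mark each bond independently with probability $\theta\in(0,1]$, and place capacitors only on the marked t-bonds. The original model has $\theta=1$.

A sample of side $L$ is an $L$-periodic configuration. A *potential* is a function $u$ on $\mathbb Z^d$ such that $u(x)-x_1$ is periodic. For real bond conductances $g_e\ge0$, the dissipated power is

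$$\mathcal E=\min_u\sum_{e\text{ in one period}}g_e(\nabla_eu)^2 .$$

We write $S_L(p,h)$ and $G_L(p,h)$ for $L^{-d}\,\mathbb E\,\mathcal E$ in the RC and CRC models respectively. The bulk values ($L=\infty$) are given by the usual formula

$$\inf_\psi\ \mathbb E\sum_{i=1}^d g_i\,(\delta_{i1}+\psi\circ T_i-\psi)^2 .\tag{1}$$

Here $\psi$ is a square-integrable function of the configuration, $T_i$ is the unit shift in direction $i$, and $g_i$ is the conductance of the bond leaving the origin in that direction. For complex $h$, all these quantities are defined by Kirchhoff's equations, as recalled in Sec. 3.

**Theorem 1.** *Let $d\ge2$ and $0<\theta\le1$. There are $\delta>0$, $\kappa\in(0,1]$ and $L_0$, depending only on $d$ and $\theta$, with the following property. If $|p-p_c|\le\delta$, and $L$ is either infinite or an even integer at least $L_0$, then*

$$\kappa\,S_L(p,h)\le G_L(p,h)\le S_L(p,h)\qquad(0<h\le1),\tag{2}$$

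$$\tfrac{\kappa}{2}\,|S_L(p,h)|\le|G_L(p,h)|\le2\,|S_L(p,h)|\qquad(\mathrm{Re}\,h\ge0,\ 0<|h|\le1).\tag{3}$$

*In the bulk, if $G_\infty(p_1,1)>0$, both bounds hold for all $p\ge p_1$, with a constant that also depends on $p_1$.*

The last condition says that the network conducts when its capacitors are replaced by resistors. It is necessary, because otherwise $G_\infty(p_1,h)=0$ for all $0<h\le1$. Since $S_\infty(p,1)=1$, Eq. (2) shows that it holds at $p_1=p_c-\delta$.

**Theorem 2.** *Let $d=2$, write $G=G_\infty$, and let $\phi(\omega)=\arg G(\frac12,j\omega)$.*

*(a) For $\mathrm{Re}\,h\ge0$ and $0<|h|\le1$,*

$$\frac{\kappa}{\sqrt2}\,|h|^{1/2}\le|G(\tfrac12,h)|\le\sqrt2\,|h|^{1/2}.$$

*(b) For $0<\omega\le\kappa^2/4$, both the real and the imaginary part of $G(\frac12,j\omega)$ lie between $\kappa^4\sqrt\omega/16$ and $\sqrt{2\omega}$.*

*(c) For $0<\omega_1<\omega_2\le1$,*

$$\left|\int_{\omega_1}^{\omega_2}\Big(\phi(\omega)-\frac\pi4\Big)\frac{d\omega}{\omega}\right|\le\frac\pi2\ln\frac2\kappa .$$

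*(d) For $\frac12-\delta\le p<\frac12$, the static capacitance $C_0(p)=\lim_{\omega\to0}G(p,j\omega)/(j\omega)$ exists, and $\kappa\le C_0(p)\,G(1-p,0)\le1$.*

Two elementary configurations show the difficulty and suggest the remedy. A wall of non-metallic sites cuts a CRC sample completely, whereas it only adds capacitors in series to an RC sample. So (2) fails for individual configurations. Large obstacles are rare, but this is not enough, because the bonds that create an obstacle also decide where the current flows. Now take one non-metallic site with metallic neighbours, and attach it to one of them by an ohmic bond. This bond is a dead end for the dc current, yet it creates $2d-1$ t-bonds. Dead ends therefore supply randomness that the ohmic backbone does not feel.

Several tools below are borrowed. Rerouting a current along detours is a standard way to compare networks [10]. The gain from a local enhancement goes back to Aizenman and Grimmett [11]. Merging clusters by rounds of sprinkling in nested annuli is due to Benjamini and Tassion [12]. What we add is a way to use these ideas with weights given by the dissipated power, with no loss as $h\to0$.

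Section 2 proves the comparison for an auxiliary network whose capacitors are diluted independently. Section 3 transfers it to the CRC model and derives the frequency dependence. Section 4 discusses what the results mean for the exponent 0.7.

## 2. The Comparison Result for the Diluted RC Model

An *$\varepsilon$-percolation* is a random set containing each bond independently with probability $\varepsilon$. Let $\xi$ be one, independent of $\eta$. The *diluted RC model* has conductance 1 on $\eta$, $h$ on $\xi\setminus\eta$, and 0 elsewhere. Denote its power by $\mathcal E^D$ and put $D_L=L^{-d}\,\mathbb E\,\mathcal E^D$. In this section $\mathcal E$ refers to the ordinary RC model on the same $\eta$.

**Proposition 3.** *Let $0<\varepsilon\le1/(4d)$ and $\delta=\varepsilon/16$. There are $\kappa_1>0$ and $L_0$, depending only on $d$ and $\varepsilon$, such that $D_L(p,h)\ge\kappa_1S_L(p,h)$ whenever $|p-p_c|\le\delta$, $0<h\le1$ and $L\ge L_0$.*

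Throughout the proof, $C$ and $c$ are positive constants depending only on $d$ and $\varepsilon$. Distances are in the maximum norm, $B(x,R)$ is the box of radius $R$ about $x$, and $B(R)=B(0,R)$. The boundary $\partial\Lambda$ of a box consists of its sites that have a neighbour outside. The bonds of $\Lambda$ are those with both ends in it.

### Stability of the local power

Let $\Lambda$ be a box that fits within one period and has $N$ bonds. Let $\mathcal F_\Lambda$ record the states in $\eta$ of all other bonds, together with the pairs of boundary sites that are joined by ohmic paths inside $\Lambda$. Write $\mathcal E_\Lambda$ for the power that the minimizing RC potential dissipates on the bonds of $\Lambda$.

**Lemma 4.** *If $\eta$ and $\tilde\eta$ have the same record $\mathcal F_\Lambda$, then for every $0<h\le1$,*

$$\mathcal E(\eta)\le N^2\mathcal E(\tilde\eta),\qquad\mathcal E_\Lambda(\eta)\le4N^2\mathcal E_\Lambda(\tilde\eta).$$

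*Proof.* Let $Q(v)$ and $\tilde Q(v)$ be the least powers inside $\Lambda$ with boundary values $v$, for $\eta$ and $\tilde\eta$ respectively. The Cauchy–Schwarz inequality along a path gives

$$h\,(v(x)-v(y))^2\le N\tilde Q(v)\qquad(x,y\in\partial\Lambda).$$

The factor $h$ can be omitted if $x$ and $y$ are ohmically joined inside $\Lambda$.

Extend $v$ to the interior as follows. Give each site the value at a boundary site of its $\eta$-cluster in $\Lambda$. If there is none, use the value at one fixed boundary site. Every bond then dissipates at most $N\tilde Q(v)$ in the configuration $\eta$. Hence $Q\le N^2\tilde Q$, and by symmetry $\tilde Q\le N^2Q$. The first assertion follows.

Let $O$ be the quadratic form of the bonds outside $\Lambda$. The two minimizers $u$ and $\tilde u$ minimize $O+Q$ and $O+\tilde Q$. Test both stationarity conditions against $w=\tilde u-u$ and subtract. In terms of the associated bilinear forms,

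$$O(w,w)+\tilde Q(\tilde u,w)-Q(u,w)=0 .$$

Since $O(w,w)\ge0$,

$$Q(u)+\tilde Q(\tilde u)\le\tilde Q(\tilde u,u)+Q(u,\tilde u)\le2N\sqrt{Q(u)\,\tilde Q(\tilde u)} .$$

Thus $Q(u)\le4N^2\tilde Q(\tilde u)$, which is the second assertion. ∎

### Connectivity for an arbitrary record

Put $p_+=p_c+2\delta$ and $\varepsilon_0=(p_+-p)/(1-p)$. Since $p_c\le1/2$, we have $\delta\le\varepsilon_0\le\varepsilon/2$. We may therefore arrange that $\xi\supset\xi_0\cup\xi_1$, where $\xi_0$ is an $\varepsilon_0$-percolation, $\xi_1$ is an $(\varepsilon/2)$-percolation, and $\eta,\xi_0,\xi_1$ are independent. Set

$$X_0=\eta\cup\xi_0,\qquad X=X_0\cup\xi_1 .$$

Every bond of $X$ has conductance at least $h$ in the diluted model.

We use the following standard property of $p_+$-percolation for $p_+>p_c$ and $d\ge2$; see [13] and [14, Sec. 7.4].

> **(P)** For large $\ell$, with probability at least $1-e^{-c\ell}$, the restriction to $B(z,\ell)$ has a cluster $\Gamma_z$ joining each pair of opposite faces, and no other cluster of diameter at least $\ell$.

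If this event holds at two neighbouring centres $z$ and $z'$, then $\Gamma_z$ and $\Gamma_{z'}$ intersect. Indeed, $\Gamma_z$ contains a path of diameter at least $2\ell-1$ inside both boxes.

A *scale* is a power of two $R\ge2$ with $R\le L/20$. Call $(x,R)$ *good* if both of the following hold, and *bad* otherwise.

1. An $X_0$-path joins $B(x,R/2)$ to $\partial B(x,8R)$.
2. All $X_0$-paths inside $B(x,2R)$ from $B(x,R)$ to $\partial B(x,2R)$ lie in one cluster of $X$ restricted to $B(x,2R)$.

**Lemma 5.** *For every record of positive probability,*

$$\mathbb P\big((x,R)\text{ is bad}\mid\mathcal F_{B(x,8R)}\big)\le C\exp(-R^{1/5}).$$

*Proof.* We may take $x=0$ and $R$ large. For condition 1 let $\Lambda=B(8R)$, and for condition 2 let $\Lambda=B(2R)$. The record of the smaller box determines that of the larger, so in each case it suffices to condition on $\mathcal F_\Lambda$.

Let $W$ be the set of sites ohmically joined to $\partial\Lambda$ inside $\Lambda$, including $\partial\Lambda$ itself. Condition further on $W$ and on the states in $\eta$ of the bonds touching it. The other bonds of $\Lambda$ are still ohmic independently with probability $p$.

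Define $\zeta$ to agree with $\eta$ on those other bonds, and to be a fresh $p$-percolation on the bonds touching $W$. Then $Z=\zeta\cup\xi_0$ is a $p_+$-percolation in $\Lambda$, independent of the conditioning. It agrees with $X_0$ on every bond that does not touch $W$.

*Condition 1.* If $W$ meets $B(R/2)$, the condition holds. Otherwise, explore from $B(R/2)$ along $Z$-bonds not touching $W$. Let $m$ be the number of bonds from the explored set to $W$. Condition 1 holds if any one of them belongs to $\xi_0$. So it fails with probability at most $\mathbb E(1-\delta)^m$.

On the other hand, $\mathbb E(1-p_+)^m$ is the probability that $Z$ does not join $B(R/2)$ to $W$. Since $\partial\Lambda\subset W$, this is at most $Ce^{-cR}$, by (P) applied to a chain of boxes of radius $R/2$. Write $1-\delta=(1-p_+)^\gamma$ with $0<\gamma<1$. Jensen's inequality gives

$$\mathbb E(1-\delta)^m\le\big[\mathbb E(1-p_+)^m\big]^\gamma\le Ce^{-cR}.$$

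*Condition 2: preparation.* Let $\ell=\lfloor R^{1/4}\rfloor$. We impose two requirements on $Z$. The first is that the event in (P) holds for every box $B(z,\ell)\subset\Lambda$.

For the second, take any $y\in W$ with $B(y,4\ell^2)\subset\Lambda$. Using only the conditioned information, choose an ohmic path from $y$ to $\partial\Lambda$. On it choose sites $y_1,\dots,y_\ell$ with $|y_k-y|=3k\ell$. We require that, for every such $y$, some $y_k$ is joined by $Z$ to $\partial B(y_k,\ell)$.

For a given $y$ these $\ell$ boxes are disjoint. Each connection has probability at least the percolation probability at $p_+$. The two requirements therefore fail with total probability at most $C|\Lambda|e^{-c\ell}$. Assume that they hold.

For $R\le r\le2R-6\ell^2$, define

$$H_r=\bigcup_{z:\ ||z|-r|\le4\ell^2}\Gamma_z .$$

The set of centres is connected because $d\ge2$. Thus $H_r$ is $Z$-connected within the shell $\{y:||y|-r|\le5\ell^2\}$.

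We claim that every $X_0$-cluster of $\Lambda$ joining $B(r)$ to $\partial\Lambda$ meets $H_r$. Take an $X_0$-path in it from a site $z$ with $|z|=r$ to $\partial\Lambda$, and stop it on reaching $\partial B(z,\ell)$. If this piece avoids $W$, it is a $Z$-path, and so $z\in\Gamma_z$. Otherwise it contains some $y\in W$. One of the associated sites $y_k$ then belongs to $\Gamma_{y_k}$. This site is ohmically joined to $y$, and $||y_k|-r|\le\ell+3\ell^2\le4\ell^2$. The claim follows.

*Condition 2: merging.* Let $n=\lceil\log_2|\Lambda|\rceil$ and $r_i=2R-12i\ell^3$ for $0\le i\le n$. For large $R$ we have $r_n\ge R$. Arrange that $\xi_1$ contains $n$ independent $(\varepsilon/2n)$-percolations $\chi_1,\dots,\chi_n$.

Let $\mathcal K_i$ be the family of clusters of $X_0\cup\chi_1\cup\dots\cup\chi_i$ in $\Lambda$ that contain an $X_0$-path from $B(r_i)$ to $\partial\Lambda$. Every site of $W\cap B(r_i)$ belongs to a member of $\mathcal K_i$. Call a member *deep* if it contains an $X_0$-path from $B(r_{i+1})$ to $\partial\Lambda$. Each member of $\mathcal K_{i+1}$ contains a deep member of $\mathcal K_i$.

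If there is at most one deep member, then $|\mathcal K_{i+1}|\le1$. Otherwise let $K$ be deep, and choose another deep member $K'$. The radii $r_i-6\ell^2(2k-1)$, for $1\le k\le\ell$, give $\ell$ disjoint shells in $B(r_i)\setminus B(r_{i+1})$. By the claim, each shell contains a $Z$-path from $K$ to $K'$.

In each path, keep the segment from its last visit to $K$ until its next visit to a member of $\mathcal K_i$. The interior sites of this segment are not in $W$. So all its bonds belong to $X_0$, except possibly the first and the last. With probability at least $(\varepsilon/2n)^2$, these end bonds belong to $\chi_{i+1}$, and then $K$ merges with another member of $\mathcal K_i$. The paths are chosen without reference to $\chi_{i+1}$, so the $\ell$ trials are independent.

Except with probability $|\Lambda|\exp[-\ell(\varepsilon/2n)^2]$, every deep member merges in this way. In that case

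$$|\mathcal K_{i+1}|\le\max\big(1,\tfrac12|\mathcal K_i|\big).$$

Since $|\mathcal K_0|\le2^n$, success in all $n$ rounds gives $|\mathcal K_n|\le1$, which implies condition 2. The total failure probability is at most

$$C|\Lambda|e^{-c\ell}+n|\Lambda|\exp[-\ell(\varepsilon/2n)^2]\le C\exp(-R^{1/5}).\qquad∎$$

The two lemmas now combine. Given $\mathcal F_\Lambda$, Lemma 4 bounds every possible value of $\mathcal E_\Lambda$ by $4N^2$ times its conditional mean, and similarly for $\mathcal E$. Also, translation invariance gives $\mathbb E\,\mathcal E_\Lambda\le|\Lambda|L^{-d}\,\mathbb E\,\mathcal E$. With $\Lambda=B(x,8R)$, Lemma 5 therefore yields

$$\mathbb E\big[\mathcal E_\Lambda\,1_{(x,R)\text{ bad}}\big]\le CR^{3d}e^{-R^{1/5}}\,L^{-d}\,\mathbb E\,\mathcal E,\tag{4}$$

$$\mathbb E\big[\mathcal E\,1_{(x,R)\text{ bad}}\big]\le CR^{2d}e^{-R^{1/5}}\,\mathbb E\,\mathcal E .\tag{5}$$

Bad regions are thus rare even when weighted by the power, uniformly in $h$.

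### Rerouting the current

*Proof of Proposition 3.* Let $R_*$ be the largest scale. Let $\mathcal A$ be the event that $(x,R)$ is good for all $x$ and all scales $R\ge R_*/16$. Summing (5) over one period and over these five scales gives

$$\mathbb E[\mathcal E\,1_{\mathcal A}]\ge\tfrac12\,\mathbb E\,\mathcal E\qquad(L\ge L_0).\tag{6}$$

On $\mathcal A$, let $\rho(x)\le R_*/16$ be the least scale such that $(x,R)$ is good for all scales $R\ge\rho(x)$.

For good $(x,R)$, let $K(x,R)$ be the cluster in condition 2. Suppose that $(x,R)$ and $(y,R')$ are good, with $R'\in\{R,2R\}$ and $|x-y|\le R/2$. The path in condition 1 at $(x,R)$ crosses both annuli, so its starting point lies in both clusters:

$$K(x,R)\cap K(y,R')\ne\emptyset .\tag{7}$$

We next define a map $\pi$ on sites. For each ohmic cluster $V$ in $\mathbb Z^d$, choose a site $x_V\in V$ minimizing $\rho$. If $V\subset B(x_V,2\rho(x_V))$, map all of $V$ to one site of $K(x_V,\rho(x_V))$. Otherwise let $\pi$ be the identity on $V$. Make the choices for finite clusters periodically, so that $\pi$ commutes with translation by a period.

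For every $y$ there is a site $z$ with

$$|z-y|\le2\rho(y),\qquad\rho(z)\le\rho(y),$$

such that $\pi(y)$ is joined to $K(z,\rho(z))$ by an $X$-path in $B(y,4\rho(y))$. To see this, let $V$ be the ohmic cluster of $y$ and consider three cases.

- If $V$ is mapped to one site, take $z=x_V$.
- If $\pi$ is the identity on $V$ and $V$ leaves $B(y,2\rho(y))$, take $z=y$. Then $y\in K(y,\rho(y))$.
- In the remaining case take $z=x_V$. Then $z\in K(z,\rho(z))$, and $V\subset B(y,2\rho(y))$ joins $y$ to $z$.

Now take a bond $e=yy'$, with associated sites $z,z'$, and put $M_e=\max(\rho(y),\rho(y'))$. Apply (7) at $z$ and at $z'$ through successive scales up to $16M_e$. At that scale (7) also joins the two chains, because $|z-z'|\le4M_e+1\le8M_e$. Hence a self-avoiding $X$-path $\gamma_e$ joins $\pi(y)$ to $\pi(y')$ inside $B(y,40M_e)$.

If $e$ is ohmic, we take $\gamma_e$ instead to be empty or equal to $e$, as the definition of $\pi$ allows. In all cases the diluted conductances $g^D$ and the RC conductances $g$ satisfy $g_f^D\ge g_e$ for $f\in\gamma_e$.

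Let $u$ and $v$ be minimizing potentials for the RC and diluted models. Then $v\circ\pi$ is a potential. Testing Kirchhoff's law for $u$ against $v\circ\pi-u$ gives

$$\mathcal E=\sum_eg_e\,\nabla_eu\,\nabla_e(v\circ\pi)\le\sum_e\sum_{f\in\gamma_e}\sqrt{g_e}\,|\nabla_eu|\,\sqrt{g_f^D}\,|\nabla_fv| ,$$

where $e$ runs over one period.

Apply the Cauchy–Schwarz inequality with weights $(1+|e-f|)^{d+1}$, where $|e-f|$ is the distance between midpoints. The reciprocal weights have a bounded sum over all $e$. The weights along $\gamma_e$ sum to at most $CM_e^{2d+1}$. By periodicity, on $\mathcal A$,

$$\mathcal E\le C\sqrt{Y\,\mathcal E^D},\qquad Y=\sum_eM_e^{2d+1}g_e(\nabla_eu)^2 .\tag{8}$$

If $\rho(x)>2$, then $(x,\rho(x)/2)$ is bad. Therefore

$$\rho(x)^{2d+1}\le2^{2d+1}+\sum_R(2R)^{2d+1}1_{(x,R)\text{ bad}} .$$

The power on the bonds at $x$ is at most $\mathcal E_{B(x,8R)}$. Summing over $x$ and using (4),

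$$\mathbb E[Y1_{\mathcal A}]\le C\Big(1+\sum_RR^{5d+1}e^{-R^{1/5}}\Big)\mathbb E\,\mathcal E\le C\,\mathbb E\,\mathcal E .$$

With (6) and (8), this gives $\frac12\mathbb E\,\mathcal E\le C(\mathbb E\,\mathcal E)^{1/2}(\mathbb E\,\mathcal E^D)^{1/2}$, which proves the proposition. ∎

## 3. The ac Result for the CRC Model

### Independent capacitors from dead ends

**Proposition 6.** *There are $\varepsilon\in(0,1/(4d)]$ and $\kappa_2>0$, depending only on $d$ and $\theta$, such that $G_L(p,h)\ge\kappa_2D_L(p,h)$ for $1/(4d)\le p<1$, $0<h\le1$ and all even $L\ge20$.*

*Proof.* Start with a $p$-percolation $\eta'$. Independently, declare each site *lucky* with probability $1/(4d)$. Put $\lambda=p/(1-p)$. We modify $\eta'$ in two sweeps, using the division of the lattice into even and odd sites.

*Even sweep.* At each even site with at most one ohmic bond, redraw its $2d$ bonds conditionally on there being at most one. The new set is nonempty with probability $2d\lambda/(1+2d\lambda)\ge p$. We can therefore couple the draw so that it is nonempty whenever the site is lucky.

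*Odd sweep.* Visit the odd sites in a fixed order. At $y$, let $A_y$ be the set of neighbours that have an ohmic bond not leading to $y$. Suppose that $y$ has no ohmic bond, or exactly one, leading to $A_y$. Then redraw its bonds conditionally on this event. Otherwise do nothing. If $A_y\ne\emptyset$, the new set is nonempty with probability $|A_y|\lambda/(1+|A_y|\lambda)\ge p$. In that case we again make it nonempty whenever $y$ is lucky.

Each step resamples from a conditional law of $p$-percolation. The final configuration $\eta$ is therefore a $p$-percolation. Together with independent marks, it defines a CRC sample.

*Two neighbouring lucky sites are both metallic in $\eta$.* The even one, $x$, is metallic after the even sweep. It stays so, because the odd sweep never removes the only ohmic bond of an even site. Consider the odd one, $y$, at its own step. If $x\in A_y$, then $y$ is metallic after the step. If $x\notin A_y$, then $xy$ is ohmic and the step does nothing. Later steps do not affect the bonds at $y$.

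For a bond $e$, let $U(e)$ be the set of sites within two lattice steps of an end of $e$. Its *items* are its sites and the bonds between them. Choose $n_0=n_0(d)$ so that each item belongs to at most $n_0$ of these sets.

Give each item $n_0$ private independent coins with success probability $a=\theta/(4dn_0)$. Since $n_0a\le\min(\theta,1/(4d))$, we can couple the coins so that any success makes the item lucky (for a site) or marked (for a bond). Assign different coins of an item to the different sets $U(e)$ containing it.

Put $e$ in $\xi$ when all coins assigned to $U(e)$ succeed. Then $\xi$ is an $\varepsilon$-percolation independent of $\eta'$, with $\varepsilon=a^m$, where $m$ is the number of items of $U(e)$. If $e\in\xi$, all sites of $U(e)$ are metallic in $\eta$ and all its bonds are marked. So every bond of $U(e)$ has CRC conductance at least $h$.

It remains to account for the ohmic bonds that the sweeps removed. Contract each even site of degree one in $\eta'$ onto its ohmic neighbour, and call the remaining bonds $\eta_1$. Then contract each odd site of degree one in $\eta_1$ onto its neighbour in $\eta_1$, and call the remaining bonds $\eta_2$.

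The even sweep leaves $\eta_1$ intact. The odd sweep does nothing at a site with at least two bonds of $\eta_1$. Hence $\eta_2\subset\eta$. The composite contraction $\pi$ moves each site by at most two steps. Every bond of $\eta'$ is either collapsed by $\pi$, or belongs to $\eta_2$ and has both ends fixed.

Let $v$ minimize the CRC power, and use $v\circ\pi$ as a trial potential for the diluted model on $(\eta',\xi)$. The ohmic bonds contribute at most the CRC power. For $e\in\xi$, the images of its ends are joined by at most five bonds of $U(e)$. With $g_f$ now the CRC conductances,

$$h\,(\nabla_e(v\circ\pi))^2\le5\sum_{f\subset U(e)}g_f(\nabla_fv)^2 .$$

Summing over $e$ and averaging gives $D_L\le(1+5n_0)G_L$. ∎

### The comparison for real admittances

Take $\varepsilon$ from Proposition 6 and put $\delta=\varepsilon/16$. Since $p_c\ge1/(2d-1)$, we have $p_c-\delta\ge1/(4d)$. Propositions 3 and 6 give the lower bound in (2) for finite $L$. The upper bound holds for all $L$, because adding conductors increases the conductivity.

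For fixed $h>0$, the RC model has independent conductances bounded away from zero and infinity. For such networks the periodic conductivities converge to the bulk value [15], so $S_L\to S_\infty$.

For the CRC model, a function $\psi$ of finitely many bonds in (1) gives a trial potential in every large periodic sample. Such functions are dense, so $\limsup_LG_L\le G_\infty$. This proves (2) in the bulk.

Now let $G_\infty(p_1,1)>0$. For $0\le h\le1$, both conductivities increase with $p$ and with $h$. If $p\ge p_c+\delta$, then $S_\infty(p,h)\le1$ and

$$G_\infty(p,h)\ge S_\infty(p_c+\delta,0)>0 .$$

The last inequality is the positivity of the dc conductivity above $p_c$, or equivalently of the diffusion constant on the infinite cluster [16].

If $p_1\le p\le p_c-\delta$, then $G_\infty(p,h)\ge h\,G_\infty(p_1,1)$. To bound $S_\infty$, use the trial potential that assigns to each ohmic cluster the first coordinate of its lexicographically first site. It dissipates nothing on ohmic bonds. Subcritical cluster diameters have exponential tails [14, Chap. 5], so

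$$S_\infty(p,h)\le S_\infty(p_c-\delta,h)\le Ch .$$

This extends (2) to all $p\ge p_1$.

### Complex admittances

We recall the analytic structure found by Bergman, Milton, and Golden and Papanicolaou [17]. Consider the Hilbert space of electric fields on the ohmic and capacitive bonds, either in one periodic sample or in the stationary setting of (1). Its norm is normalized per unit volume.

On the closed subspace of gradients, Kirchhoff's operator is $h+(1-h)A$. Here $A$ is the compression of the indicator of the ohmic bonds, so $0\le A\le1$. The operator is invertible for $h\notin(-\infty,0]$. The field $F_h$ that solves Kirchhoff's equations is therefore analytic there, and the conductivity equals

$$\|F_h\|^2_{\rm ohmic}+h\,\|F_h\|^2_{\rm capacitive}.$$

Thus $f=G_L(p,\cdot)$ and $f=S_L(p,\cdot)$ are analytic off $(-\infty,0]$, nonnegative and increasing on $(0,\infty)$, and have nonnegative imaginary part in the upper half-plane. Every such function has a representation [18, Theorem 6.2]

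$$f(h)=a_0+a_1h+\int_{(0,\infty)}\frac{h}{h+\tau}\,\nu(d\tau),\qquad a_0,a_1\ge0,\quad\nu\ge0 .\tag{9}$$

If $h$ lies in the closed first quadrant, so does every term of (9). Moreover, $(|h|+\tau)/\sqrt2\le|h+\tau|\le|h|+\tau$. A sum of numbers in one quadrant has modulus at least $1/\sqrt2$ times the sum of their moduli. Using complex conjugation for the fourth quadrant, we get

$$\frac{f(|h|)}{\sqrt2}\le|f(h)|\le\sqrt2\,f(|h|)\qquad(\mathrm{Re}\,h\ge0).\tag{10}$$

Equations (2) and (10) give (3). This completes the proof of Theorem 1. ∎

### The square lattice

*Proof of Theorem 2.* Duality for the ordinary RC model [3] states that

$$S_\infty(p,h)\,S_\infty(1-p,h)=h .\tag{11}$$

By (2), the function $f(h)=G(\frac12,h)$ therefore satisfies

$$\kappa\sqrt h\le f(h)\le\sqrt h\qquad(0<h\le1).\tag{12}$$

Part (a) follows from (10) and (12).

For (b), put $k=4/\kappa^2$ and let $\omega\le1/k$. Equation (12) gives

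$$f(k\omega)-f(\omega)\ge\sqrt\omega,\qquad kf(\omega)-f(k\omega)\ge\sqrt\omega .$$

Since $(k\omega+\tau)(\omega+\tau)\ge\omega^2+\tau^2$, a term-by-term comparison in (9) gives

$$f(k\omega)-f(\omega)\le(k-1)\,\mathrm{Im}\,f(j\omega),$$

$$kf(\omega)-f(k\omega)\le k(k-1)\,\mathrm{Re}\,f(j\omega).$$

Both parts of $f(j\omega)$ are thus at least $\sqrt\omega/k^2$. The upper bound is contained in (a).

For (c), we use the contour argument behind Bode's gain-phase relation [19]. By (9) and (10), the principal logarithm $\Phi(z)=\ln f(e^z)$ is analytic on the strip $0\le\mathrm{Im}\,z\le\pi/2$, and it is real on the real axis. Apply Cauchy's theorem to the rectangle with vertical sides at $\ln\omega_1$ and $\ln\omega_2$. The imaginary part gives

$$\int_{\omega_1}^{\omega_2}\phi(\omega)\frac{d\omega}\omega=\int_0^{\pi/2}\ln\left|\frac{f(\omega_2e^{jy})}{f(\omega_1e^{jy})}\right|dy .$$

By (a), the integrand on the right differs from $\frac12\ln(\omega_2/\omega_1)$ by at most $\ln(2/\kappa)$. This proves (c).

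For (d), Eqs. (2) and (11) give

$$\kappa\le\frac{G(p,h)}{h}\,S_\infty(1-p,h)\le1 .$$

As $h\downarrow0$, Eq. (1) shows that $S_\infty(1-p,h)$ decreases to $S_\infty(1-p,0)=G(1-p,0)$, which is positive. Hence $G(p,h)/h$ is bounded. In the representation (9) of $G(p,\cdot)$, this forces $a_0=0$ and $\int\tau^{-1}\nu(d\tau)<\infty$. By dominated convergence, $G(p,h)/h$ has the same limit $a_1+\int\tau^{-1}\nu(d\tau)$ along the real and imaginary axes. This proves (d). ∎

## 4. Summary and Conclusion

We have shown that restricting the capacitors to the tunneling gaps changes the modulus of the near-critical conductivity by at most a constant factor. This holds in every dimension $d\ge2$, for perfect or leaky capacitors, and for any fixed positive fraction of active gaps. By monotonicity, it also covers every stationary rule that places further capacitors of the same admittance on other non-ohmic bonds, such as those in longer gaps.

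On the square lattice, the critical ac exponent of the CRC model is exactly 1/2. The EMA of [5] therefore has the right exponent at $p_c$. By Theorem 2(a), a log-log slope of 0.7 for $|G(\frac12,j\omega)|$ between two frequencies below 1 requires $\omega_2/\omega_1\le(2/\kappa)^5$. That value can describe a crossover, but not an asymptotic power law.

Leakage does not alter this conclusion. The quantity fitted in [5] is $|G|$ minus its zero-frequency value. By (12) and Theorem 2(a), it is also of order $\sqrt\omega$ at $p_c$ whenever $\omega\ge8g_c/\kappa^2$ and $|h|\le1$.

The phase angle near $\pi/4$ and the linear law below threshold, both observed numerically in [5], now have rigorous bulk counterparts in parts (c) and (d) of Theorem 2. Part (d) also shows that the static capacitance diverges at the same rate as the dc conductivity vanishes, up to constants.

In three dimensions, Theorem 1 shows that if either model has a critical ac exponent, then so does the other, and the two are equal. Numerical estimates for the ordinary cubic RC network are a little above 0.7 [2]. An exponent of this size in a bulk composite can therefore reflect its dimension, but it cannot be produced by the correlation in this model.

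Our constant $\kappa$ is not explicit. The theorems consequently do not locate the crossover, and they are compatible with a fitted value of 0.7 on a $20\times20$ sample. We have not proved that $|G|/\sqrt\omega$ converges, or that $\phi(\omega)\to\pi/4$ without averaging. As in [5], the voltage-dependent switching of the t-bonds is not included.
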